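\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathtt{rank}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bOne}{\mathbf{1}}
\allowdisplaybreaks

\title{Succinct Multidimensional Rank Data Structure via\\ Local Mixture Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional rank problem is to store an array of $N=n^d$ bits in $N+r$ bits, so that the number of ones in any axis-parallel box can be computed quickly.
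For $d=1$, P\u{a}tra\c{s}cu~\cite{Pat08} showed that constant query time is compatible with $r=N/\log^t N$ for every constant $t$, and logarithmic query time with almost no redundancy.
To our knowledge, neither statement was known for any $d\geq 2$.

We prove the corresponding results in every fixed dimension.
In the cell-probe model with word size $w\geq\log N$, our data structure has $r=N/w^t+O(\log N)$.
Its worst-case query time is $O(t^d)$ for $t$ up to a fixed power of $w$, and polynomial in $t$ in general.
In particular, $O(\log N)$ redundant bits suffice for polylogarithmic query time.
By the lower bound of P\u{a}tra\c{s}cu and Viola~\cite{PV10}, the query time is optimal up to a polynomial throughout, and $N/\mathrm{poly}\log N$ is the best possible redundancy for constant time when $w=\Theta(\log N)$.

The main step is to write the distribution of a Haar coefficient of a random bit array, given all coarser coefficients, as a mixture of distributions that each depend on few of those coefficients.
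\end{abstract}

\section{Introduction}

Let $x$ be an array of $N=n^d$ bits indexed by $[n]^d$, where $d$ is a constant.
A \emph{rank query} specifies a position $p$ and asks for $\rk(p)=\sum_{c\leq p}x_c$, where $\leq$ is taken coordinatewise.
The number of ones in any box follows from $2^d$ rank queries.
The table of all answers, known as the summed-area table~\cite{Cro84}, takes $\Theta(N\log N)$ bits.
A succinct data structure should use $N+r$ bits, where the \emph{redundancy} $r$ is much smaller than $N$.

The case $d=1$ has been studied since the work of Jacobson~\cite{Jac89} and is well understood.
P\u{a}tra\c{s}cu~\cite{Pat08} obtained query time $O(t)$ with redundancy $N/(\frac{\log N}{t})^t$, apart from lookup tables.
P\u{a}tra\c{s}cu and Viola~\cite{PV10} proved that $t$ probes into words of $w=\Omega(\log N)$ bits require redundancy $N/w^{O(t)}$, and Yu~\cite{Yu19} matched this bound.
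Liang and Zhou~\cite{LZ25} obtained a tradeoff of P\u{a}tra\c{s}cu's form for sparse arrays.

For $d=2$ the problem is orthogonal range counting on a grid~\cite{BHMM09}, which is also a basic operation on binary relations and directed graphs~\cite{BCN13}.
Farzan, Gagie and Navarro~\cite{FGN14} store a grid within a factor $1+o(1)$ of its entropy.
For dense grids they answer queries in constant time, with redundancy $o(N)$.
One may also store the answers on the boundaries of small subcubes and scan one subcube per query, so that the redundancy falls polynomially with the query time.
As far as we know, nothing resembling the one-dimensional tradeoff was available.
Even for $d=2$, we know of no structure with constant query time and redundancy $N/\log^3N$.
We also know of none with polylogarithmic query time and redundancy $N/\log^{\omega(1)}N$.

We show that, up to a polynomial in the query time, the one-dimensional tradeoff holds in every fixed dimension.

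\begin{theorem}[informal]\label{thm_cell}
In the cell-probe model with word size $w\geq\log N$, a $d$-dimensional array of $N$ bits can be stored in
\[
N+\frac{N}{w^t}+O(\log N)
\]
bits so that rank queries take $O(t^d)$ time if $t\leq w^\epsilon$, and $\mathrm{poly}(t)$ time for all $t$. Here $\epsilon>0$ depends only on $d$.
\end{theorem}

When $t$ is not too large, the whole query algorithm can be tabulated.

\begin{theorem}[informal]\label{thm_ram}
In a word RAM with word size $\Theta(\log N)$, for every $t\leq\log^{\epsilon}N$, a $d$-dimensional array of $N$ bits can be stored in
\[
N+\frac{N}{\log^t N}
\]
bits so that rank queries take $O(t^d)$ time.
\end{theorem}

Both structures are deterministic, and the bounds hold for every input and every query.
Taking $t=\lceil\log_w N\rceil$ in Theorem~\ref{thm_cell} gives $N+O(\log N)$ bits and $\mathrm{poly}\log N$ query time.
For example, a directed graph on $n$ vertices can be stored in $n^2+O(\log n)$ bits so that the number of edges from one interval of vertices to another is found with $\mathrm{poly}\log n$ probes.

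A prefix of the array in row-major order is a disjoint union of at most $d$ boxes, so the lower bound of~\cite{PV10} holds in every dimension.
Hence, for redundancy $r$ between a large constant times $\log N$ and $N/w$, the optimal query time lies between $\Omega(t)$ and $\mathrm{poly}(t)$, where $t=\log_w(N/r)$.
In particular, constant query time is possible if and only if $r\geq N/w^{O(1)}$.

\paragraph{Local mixtures.}
The one-dimensional structures are trees.
They rely on the fact that the two halves of an array are independent once their sums are known.
In two dimensions, a query needs the sums of both wide rectangles and tall rectangles, and these cross each other.
Already the joint distribution of the row sums and column sums of a random matrix is the subject of delicate asymptotic formulas~\cite{CGM08}.

We work with the Haar coefficients of the array, ordered from coarse to fine.
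For a Gaussian array these are independent, which Meng, Wang, Xu and Ogihara~\cite{MWXO23} used to generate box sums of random arrays.
For a bit array, each coefficient depends on polynomially many earlier ones.
We show that its conditional distribution has the form $\gamma(y)(1+\text{a small power series in the earlier coefficients})$.
Sharing the constant term among the monomials makes every term nonnegative, so the distribution becomes a mixture.
Each component of the mixture involves a single monomial, and can therefore be decoded with few probes.

Absorbing negative monomials into a constant term, so that a hidden variable removes the dependence between stored sums, is a technique of Yu~\cite{Yu19}, who applied it to binomial coefficients.
Writing a conditional distribution as a mixture of distributions that look at finitely many variables goes back to Kalikow~\cite{Kal90}.

\paragraph{Finding the mixture.}
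We have no closed formula for the conditional distributions, yet we need them to relative accuracy $1/\mathrm{poly}(N)$.
We first show, by a switching argument, that the relevant probabilities are locally close to polynomials.
An exact identity then makes the derivatives of these polynomials an approximate fixed point of a contraction, and the contraction produces the power series.
Liebenau and Wormald~\cite{LW24} used a contraction on ratios of counts in a similar way to enumerate graphs by degree sequence.
To handle worst-case inputs, we edit the input until no cheap edit makes it much more likely.
This step resembles density restoration in communication complexity~\cite{GLMWZ16}.

\subsection{Organization of the paper}
Section~\ref{sec_prelim} fixes notation and collects facts about the Haar basis.
Section~\ref{sec_overview} outlines the construction, and Section~\ref{sec_main} contains the proofs.
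Section~\ref{sec_open} lists what remains open.

\section{Preliminaries and Notation}\label{sec_prelim}

\subsection{Notation}
Let $[n]=\{0,\ldots,n-1\}$ and $\log=\log_2$.
We write $a=b\pm\eta$ for $|a-b|\leq\eta$.
The dimension $d\geq2$ is fixed, and hidden constants depend only on $d$.

Most of the paper concerns a single \emph{tile} $[s]^d$, where $s\geq 2$ is a power of two.
Put
\[
M=s^d,\qquad L=(C_0\log M)^d,
\]
where $C_0$ is a sufficiently large integer depending on $d$.
Arrays on the tile are vectors in $\mathbb{R}^M$, and $e_c$ is the unit vector at position $c$.
For an array $z$, let $\bar z$ be $z$ with $\frac12$ subtracted from every entry.
For a power of two $A$, an \emph{$A$-cube} is an aligned subcube of side $\min\{A,s\}$.

\subsection{The Haar basis}
The Haar functions on $[s]$ are the constant function $1$ and, for each dyadic interval $I$ of length at least two with halves $I^-$ and $I^+$, the function $\frac12(\bOne_{I^-}-\bOne_{I^+})$.
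Their $d$-fold tensor products $h_1,\ldots,h_M$ form an orthogonal basis of $\mathbb{R}^M$.
Let $|v|$ be the size of the support of $h_v$.
We number the functions by decreasing $|v|$.
Among functions with equal $|v|$, those with more constant factors come first.
Each position lies in $(1+\log s)^d\leq L$ supports.

Let $y_v(z)=\ip{h_v}{\bar z}$ and $\hat h_v=h_v/\|h_v\|_2^2$.
The orthogonal projection onto the first $v$ functions is $\Pi_v=\sum_{u\leq v}\hat h_uh_u^{\top}$, and $\Pi_0=0$.

Call $u$ an \emph{ancestor} of $v$ if, in every direction in which $h_u$ has a nonconstant factor, $h_v$ has a nonconstant factor whose interval is contained in that of $h_u$.
A proper ancestor of $v$ precedes $v$, and its support contains that of $h_v$.

A \emph{switch} of $v$ is a tensor product with one factor per direction.
The factor is $e_i$, for any $i$, where $h_v$ has a constant factor.
It is $e_i-e_{i'}$, for any $i\in I^-$ and $i'\in I^+$, where $h_v$ has interval $I$.
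Thus a switch is an integer array of $\ell_1$-norm at most $2^d$.

\begin{fact}\label{fact_haar}
\begin{enumerate}[(a)]
\item The entries of $\Pi_v$ are at most $L/|v|$ in absolute value, and its rows have $\ell_1$-norm at most $L$.
If $|u|\leq A$ for all $u>v$, then $\Pi_v$ is block diagonal with respect to the $A$-cubes.
\item A switch $\beta$ of $v$ satisfies $\Pi_{v-1}\beta=0$ and $\Pi_v\beta=\hat h_v$.
Each vector $e_c-\Pi_ve_c$ is a linear combination of switches in $\ker\Pi_v$, with coefficients of total absolute value at most $L$.
\item For an integer array $z$, the values $y_u(z)$ at the proper ancestors $u$ of $v$ determine $y_v(z)\bmod 1$.
\item The values $y_u(x)$ with $p$ in the support of $h_u$ determine $\rk(p)$.
\end{enumerate}
\end{fact}
\begin{proof}
(a) The matrix $\hat h_uh_u^\top$ has entries $\pm1/|u|$ on pairs of positions in the support of $h_u$, and zeros elsewhere.
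For the last assertion, use $\Pi_v=\mathrm{Id}-\sum_{u>v}\hat h_uh_u^\top$.

(b) We have $\ip{h_v}{\beta}=1$, and $\ip{h_u}{\beta}=0$ unless $v$ is an ancestor of $u$.
Moreover $\hat h_u$ is the average of the switches of $u$, and $e_c-\Pi_ve_c=\sum_{u>v}h_u(c)\hat h_u$.

(c) Replace each nonconstant factor $\bOne_{I^-}-\frac12\bOne_I$ of $h_v$ by $\bOne_{I^-}$.
The result is an integer array.
It differs from $h_v$ by a linear combination of proper ancestors, because $\bOne_I$ is spanned by the constant function and the Haar functions of intervals strictly containing $I$.

(d) In one dimension, the indicator of $\{0,\ldots,p\}$ is orthogonal to every Haar function whose support omits $p$. Take tensor products.
\end{proof}

\subsection{The cell-probe model}
Memory consists of $w$-bit words, and the query time is the number of words read.
The query algorithm may be adaptive, may perform any computation, and may use any fixed object that does not depend on the input.
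We treat the memory as a bit string, in which $O(w)$ consecutive bits can be read with $O(1)$ probes.

\section{An Overview of the Construction}\label{sec_overview}

This section is informal.
It is enough to store one tile with $O(\log M)$ redundant bits, assuming that $w$ is a large power of $\log M$.

\subsection{Decoding from seeds}
We first design a query algorithm that reads independent random \emph{seeds} in place of memory.
For each input $x$, it should answer all queries quickly and according to $x$ with probability about $2^{-M}$.
A hashing argument then replaces the seeds by $M+O(\log M)$ bits of memory.

Let $X$ be a uniformly random bit array.
The algorithm tries to draw $y_v$ from the distribution of $y_v(X)$ given $y_1(X),\ldots,y_{v-1}(X)$.
By the mixture decomposition, this usually requires only the ancestors of $v$.
With probability $|v|^{-\Omega(i)}$, the seed selects a monomial of degree $i$, and the algorithm must decode the coefficients above $i$ further positions.
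The recursion is a subcritical branching process.
The further positions lie near the support of $h_v$, so they share most of their coefficients with positions already visited.

\subsection{Worst-case inputs}
The decomposition cannot hold for every input.
For instance, if $y_1(x)$ says that the array is all zeros, then all later coefficients are determined.
We therefore pass through the coefficients from fine to coarse.
At step $v$ we edit the array whenever $k$ edits make its first $v$ coefficients more than $2^{\Lambda k}$ times as likely, where $\Lambda=\mathrm{poly}\log M$.
The gain in probability pays for recording the edits.
An array that admits no such edit is called \emph{stable}, and stability is the only hypothesis that the decomposition needs.

\subsection{Obtaining the power series}
Let $F(\delta)$ be the factor by which the probability of the first $v$ coefficients changes when $\delta$ is added to the array, and let $m$ be the projection of the centered array.
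Because the bits of $X$ are independent, $F$ formally satisfies
\[
(m+\Pi_v\delta)\,F=-\tfrac12\,\Pi_v\tanh(\nabla/2)\,F.
\]
Keeping only the linear term of $\tanh$ gives the equation of a Gaussian.
The other terms express each derivative of $F$ through higher ones, and the resulting system is a contraction.
To close the system, we must know beforehand that derivatives of very high order are negligible.
We deduce this from stability, using many disjoint small patterns that can be flipped independently.

\section{Succinct Multidimensional Rank Data Structure}\label{sec_main}

We begin with the cell-probe model. The word RAM is treated in Section~\ref{sec_ram}.

\begin{restate}[Theorem~\ref{thm_cell}]
For every $d\geq2$ there is $\epsilon>0$ such that the following holds.
Let $n$ be a power of two, $N=n^d$, $w\geq\log N$, and let $t\geq1$ be an integer.
Every 0-1 array on $[n]^d$ can be stored in $N+N/w^t+O(\log N)$ bits so that every rank query takes $O(t^d)$ probes if $t\leq w^\epsilon$, and $O(t^{d+1/\epsilon})$ probes in general.
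\end{restate}

The theorem reduces to the following statement about one tile.

\begin{lemma}\label{lem_tile}
There is a constant $C$ such that, if $w\geq(\log M)^C$, then every 0-1 array on $[s]^d$ can be stored in $M+O(\log M)$ bits so that every rank query takes $O((1+\log_wM)^d)$ probes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_cell}]
We may assume that $w$ is large, since otherwise $N=O(1)$.
Let $\epsilon=1/(2C)$ and suppose first that $t\leq w^\epsilon$.
Let $s$ be the smaller of $n$ and the least power of two that is at least $w^{t+2}$.
Then $\log M=O(t\log w)$, so Lemma~\ref{lem_tile} applies and gives query time $O(t^d)$.
If $s=n$ we are done.

Otherwise, cut the array into tiles of side $s$ and store each by Lemma~\ref{lem_tile}.
Also store $\rk(p)$ for every $p$ having a coordinate congruent to $-1$ modulo $s$.
By inclusion-exclusion, any rank is a signed sum of one rank within a tile and at most $2^d-1$ stored values.
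The redundancy is $O(Nw/s+(N/M)\log M)\leq N/w^t$.

If $t>w^\epsilon$, use this construction with word size $w'=\lceil t^{1/\epsilon}\rceil\geq w$, and simulate each probe by $O(w')$ probes.
\end{proof}

\subsection{Storing a tile}\label{sec_tile}

Let $b$ be the largest power of two with $b^{300d^3}\leq w$, and set
\[
\ell=b^d,\qquad B=\ell^{100d},\qquad \tau=\lceil\log_Bs\rceil,\qquad\Lambda=L^3.
\]
Then $B^{3d}\leq w$ and $\tau=O(1+\log_wM)$.
We choose $C$ so large that $b\geq L^{200}$.
If $s<B$, the tile fits in a word, so we assume $s\geq B$.

An index $v$ is \emph{coarse} if $|v|>\ell$, and the coarse indices are $1,\ldots,J$.
A coarse index is \emph{low} if $|v|\leq B$, and \emph{high} otherwise.
Let $Q_v$ be the $|v|$-cube containing the support of $h_v$.

Let $X$ be a uniformly random 0-1 array on the tile.
For integer arrays $z$ and $\delta$, define
\[
P_v(z)=\Pr[\Pi_vX=\Pi_vz],\qquad \cost(\delta)=\sum_c\lceil|\delta_c|/M\rceil .
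\]
The cost is subadditive, and at most $M^{3k}$ arrays have cost at most $k$.

\begin{definition}
An integer array $z$ is \emph{$(v,\zeta)$-stable} if $P_v(z)>0$ and $P_v(z+\delta)\leq2^{\zeta+\Lambda\cost(\delta)}P_v(z)$ for every integer array $\delta$.
It is \emph{$v$-stable} if this holds with $\zeta=0$.
\end{definition}

The next lemma is the mixture decomposition. It is proved in Sections~\ref{sec_mix}--\ref{sec_poly}.

\begin{lemma}\label{lem_mix}
Let $v$ be coarse, $A=|v|$ and $\theta\in[0,1)$.
There are a finite set $Y$, a distribution $\gamma$ on $Y$, and a function $R_\alpha:Y\to\mathbb{R}$ for each monomial $m^\alpha$ in the variables $(m_c)_{c\in Q_v}$, such that
\begin{enumerate}[(a)]
\item $\gamma(y)\geq2^{-L^7}$ for all $y\in Y$, and $\sum_y\gamma(y)R_\alpha(y)=0$ for all $\alpha$;
\item $\sum_\alpha\|R_\alpha\|_\infty A^{-0.4|\alpha|}\leq A^{-0.2}$, where $|\alpha|$ is the degree;
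\item if $z$ is $v$-stable, $y=y_v(z)\equiv\theta\pmod1$ and $m=\Pi_{v-1}\bar z$, then $y\in Y$, $\|m\|_\infty\leq2L^3/\sqrt A$, and
\[
\frac{P_v(z)}{P_{v-1}(z)}\leq e^{2/M^2}\,\gamma(y)\Big(1+\sum_\alpha R_\alpha(y)m^\alpha\Big).
\]
\end{enumerate}
\end{lemma}

We also need a way to replace random seeds by memory. The proof is in Appendix~\ref{app_store}.

\begin{lemma}\label{lem_store}
Let $1\leq S\leq M+1$ be an integer.
Consider at most $2M$ independent uniform seeds in $[0,1]$, and a family of at most $2^M$ events.
Suppose that each event $E$ is contained in a product set $\prod_jE_j$ and has at least half its probability, where $\Pr[E_j]=2^{-\xi_j}$, $\xi_j\leq\sqrt w$ and $\sum_j\xi_j\leq S$.
Then there is a map from strings of $S+O(\log M)$ bits to seed vectors whose image meets every event in the family, and each seed can be computed from the string with $O(1)$ probes.
\end{lemma}

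\begin{proof}[Proof of Lemma~\ref{lem_tile}]
Fix the input $x$.

\paragraph{Editing the input.}
Let $z^{J+1}=x$.
For $v=J,\ldots,1$, let $z^v$ be an integer array $z$ maximizing $P_v(z)2^{-\Lambda\cost(z-z^{v+1})}$.
By induction $P_v(z^{v+1})>0$, so the maximum exists and is positive.
By subadditivity of the cost, $z^v$ is $v$-stable.

Let $K=\sum_v\cost(z^v-z^{v+1})$.
Comparing $z^v$ with the candidate $z^{v+1}$, and using $P_0=1$, we get
\begin{equation}\label{eqn_tele}
\frac{2^{-M}}{P_J(x)}\prod_{v=1}^J\frac{P_v(z^v)}{P_{v-1}(z^v)}
=2^{-M}\prod_{v=1}^J\frac{P_v(z^v)}{P_v(z^{v+1})}\geq2^{-M+\Lambda K}.
\end{equation}
Each factor on the left is at most one, so $\Lambda K\leq M$.

\paragraph{Blocks.}
In one dimension, form a group for each level $j\in\{1,\ldots,\tau\}$ and each aligned interval $I$ of length $\min\{B^j,s\}$.
It consists of the Haar functions whose support lies in $I$ and has length in $(B^{j-1},B^j]$.
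A \emph{block} is a product of $d$ groups, and contains at most $B^d$ functions.
A block is \emph{above} a position $c$ if the product of its $d$ intervals contains $c$.

There are $\tau^d$ blocks above $c$, and they contain all functions whose support contains $c$.
If $c$ and $c'$ lie in the same $B^j$-cube, then at most $d(j-1)\tau^{d-1}$ blocks are above $c'$ but not above $c$.

\paragraph{Recording the edits.}
Let $\kappa_{u,v}=\ip{h_u}{z^v-x}$. We store three kinds of records.
\begin{enumerate}[(i)]
\item For each block, the nonzero values $\kappa_{v,v}$ with $v$ coarse and in the block.
\item For each $B$-cube, let $v_1<\cdots<v_i$ be the low indices supported in it and $v_{i+1}=J+1$.
We store the nonzero entries, inside the cube, of all differences $z^{v_j}-z^{v_{j+1}}$.
They determine each $z^{v_j}-x$ on the cube.
\item For each coarse $u$, the points where the function $v\mapsto\kappa_{u,v}$ changes, together with its values, in a search tree of degree $B$.
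\end{enumerate}
There are at most $K$ pairs $(v,c)$ with $z^v_c\neq z^{v+1}_c$, and each affects at most $L$ indices $u$.
So the records have $O(LK)$ entries in total.
Every value is a multiple of $2^{-d}$ of absolute value at most $M^2$, so an entry takes $O(\log M)$ bits.

We pack the nonempty records consecutively and locate them with a static dictionary, which has constant query time and uses $O(\log M)$ bits per key~\cite{FKS84}.
Everything fits in $\Lambda K$ bits.
A record of kind (i) or (ii) has at most $B^{2d}$ entries and is read with $O(1)$ probes.
Any $\kappa_{u,v}$ is found from (iii) with $O(\tau)$ probes.

\paragraph{The query algorithm.}
Call the $\ell$-cubes \emph{leaves}.
There is one seed for each leaf and one for each block.
The seed of a block is split into independent seeds for its functions.
The algorithm is given in Figure~\ref{fig_query}.
Its recursive calls go to smaller indices, so it terminates.
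We only care about runs in which all values decoded so far are correct; in other runs it may behave arbitrarily.

\begin{figure}[!ht]
\begin{center}
\fbox{\footnotesize\parbox{6.2in}{
\textbf{rank}($p$)
\begin{enumerate}\addtolength{\itemsep}{-4pt}
\item let $U$ be the leaf containing $p$; call \textbf{column}($c,J+1$) for all $c\in U$, and compute $\Pi_Jx$ on $U$
\item using the seed of $U$, pick uniformly a 0-1 array on $U$ with this projection, and take it to be $x$ on $U$
\item compute the remaining coefficients whose support contains $p$, and answer by Fact~\ref{fact_haar}(d)
\end{enumerate}
\textbf{column}($c,v$)
\begin{enumerate}\addtolength{\itemsep}{-4pt}
\item for each $u<v$ whose support contains $c$, in increasing order, call \textbf{decode}($u$) unless this was done before
\end{enumerate}
\textbf{decode}($v$) \hfill // computes $y_v(x)$; all random choices use the seed of $v$
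\begin{enumerate}\addtolength{\itemsep}{-4pt}
\item compute $\theta=y_v(z^v)\bmod1$ from $\kappa_{v,v}$ and the proper ancestors, by Fact~\ref{fact_haar}(c)
\item take $Y,\gamma,R_\alpha$ from Lemma~\ref{lem_mix}, and let $\pi_\alpha=\|R_\alpha\|_\infty|v|^{-0.45|\alpha|}$
\item with probability $1-\sum_\alpha\pi_\alpha$, draw $y$ from $\gamma$ and return $y-\kappa_{v,v}$
\item otherwise select a monomial $m^\alpha=m_{c_1}\cdots m_{c_i}$, each with overall probability $\pi_\alpha$
\item for $j=1,\ldots,i$, call \textbf{column}($c_j,v$) and form an independent estimate $\tilde m_j$ of $m_{c_j}$
\item draw $y$ with probability $\gamma(y)\big(1+R_\alpha(y)\tilde m_1\cdots\tilde m_i/\pi_\alpha\big)$ and return $y-\kappa_{v,v}$
\end{enumerate}
}}
\caption{The query algorithm for one tile}\label{fig_query}
\end{center}
\end{figure}

It remains to specify the estimates in Step 5. Here $m=\Pi_{v-1}\bar z^v$ and $A=|v|$.

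If $v$ is low, we compute $m_c=(\Pi_{v-1}\bar x)_c+(\Pi_{v-1}(z^v-x))_c$ exactly.
The first term is known after \textbf{column}($c,v$).
By Fact~\ref{fact_haar}(a), the second depends only on $z^v-x$ in the $B$-cube containing $Q_v$, which is given by one record of kind (ii).

If $v$ is high, write
\[
m_c=\sum_u\big(y_u(x)+\kappa_{u,v}\big)\hat h_u(c),
\]
where $u<v$ ranges over the at most $L$ indices whose support contains $c$.
We pick one term uniformly and multiply it by the number of terms (an empty sum is estimated by $0$).
This takes one search in a record of kind (iii).
Each term equals $\ip{h_u}{m}\hat h_u(c)$, and so is at most $\|m\|_\infty$ in absolute value.

In both cases the estimate is unbiased.
By Lemma~\ref{lem_mix}(c), its absolute value is at most $2L^4/\sqrt A\leq A^{-0.45}$.
Hence the factor multiplying $\gamma(y)$ in Step 6 lies in $[0,2]$, and by Lemma~\ref{lem_mix}(a) that step samples from a probability distribution.
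By Lemma~\ref{lem_mix}(b), $\sum_\alpha\pi_\alpha\leq A^{-0.2}$.

\paragraph{Probability of correct answers.}
Let $E_v$ be the set of seeds of $v$ for which \textbf{decode}($v$) returns $y_v(x)$ when supplied with the correct earlier coefficients.
Averaging over Steps 3--6 gives, for $y=y_v(z^v)$,
\begin{equation}\label{eqn_Ev}
\Pr[E_v]=\gamma(y)\Big(1+\sum_\alpha R_\alpha(y)m^\alpha\Big)\geq\max\Big\{\frac{\gamma(y)}2,\ e^{-2/M^2}\frac{P_v(z^v)}{P_{v-1}(z^v)}\Big\}.
\end{equation}
Define $E_U$ in the same way for each leaf $U$.
Since $\Pi_J$ is block diagonal with respect to the leaves, $\prod_U\Pr[E_U]=2^{-M}/P_J(x)$.

Let $E^*$ be the product of all the sets $E_v$ and $E_U$.
On $E^*$, every query is answered correctly.
By \eqref{eqn_tele} and \eqref{eqn_Ev},
\[
\Pr[E^*]\geq2^{-S},\qquad\text{where }S=M-\Lambda K+1.
\]
The factor of $E^*$ belonging to any one block or leaf has probability at least $2^{-B^d(L^7+1)}\geq2^{-\sqrt w}$.

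\paragraph{Number of probes.}
Let $i_v$ be the degree of the monomial selected by $v$, or $0$ if none is selected.
For a fixed query, let $W=\sum_vi_v\log_B|v|$, summed over the high indices that the query decodes.
Charge $O(1)$ probes for reading a seed.

Whenever \textbf{column} is called at a position, we read the seeds and the records (i) of all blocks above it, and the record (ii) of its $B$-cube.
Nothing is read twice.
The calls made by \textbf{rank} all lie in one $B$-cube and cost $O(\tau^d)$ probes.
A call made by a low index stays in a $B$-cube already visited, and is free.
A call made by a high index $v$ stays in $Q_v$, which contains a visited position.
It costs $O(\tau^{d-1}\log_B|v|)$ probes, including the $O(\tau)$ probes for its estimate.
The query therefore takes $O(\tau^d+\tau^{d-1}W)$ probes.

Now condition on $E^*$. The seeds remain independent.
Step 6 outputs any $y$ with probability at most $2\gamma(y)$, so by \eqref{eqn_Ev} and Lemma~\ref{lem_mix}(b), for $i\geq1$,
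\[
\Pr[i_v=i\mid E_v]\leq4\sum_{|\alpha|=i}\pi_\alpha\leq|v|^{-0.05i}.
\]
Let $\nu=B^{-0.02}=\ell^{-2d}$ and $\phi=1+\nu$.
Then $\phi^L\leq1+2L\nu\leq2$, and so $\phi^{iL}-1\leq i2^iL\nu$. It follows that
\begin{align*}
\E\big[\phi^{i_vL}\mid E_v\big]&\leq1+L\nu\sum_{i\geq1}i\,(2\ell^{-0.05})^i\leq\phi&&\text{if $v$ is low,}\\
\E\big[\phi^{i_vL}|v|^{0.02i_v}\mid E_v\big]&\leq1+\sum_{i\geq1}(2B^{-0.03})^i\leq\phi&&\text{if $v$ is high.}
\end{align*}

Explore the decoded indices with a list, which initially holds the at most $\ell^dL$ coarse indices whose support meets the leaf.
In each step remove one index $v$.
If it is new, reveal its seed and append the at most $i_vL$ indices that it requests.
Let $W'$ be the part of $W$ revealed so far.
By the two inequalities above, $\phi^{\text{length of list}}B^{0.02W'}$ is a nonnegative supermartingale.
Hence $\E[B^{0.02W}\mid E^*]\leq\phi^{\ell^dL}\leq2$.

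By Markov's inequality, $W\leq50\log_B(4M)=O(\tau)$ except with probability $1/(2M)$.
There are $M$ queries.
So on an event $E\subseteq E^*$ with $\Pr[E]\geq\Pr[E^*]/2$, all queries are correct and take $O(\tau^d)$ probes.

\paragraph{The final data structure.}
For each value of $K$, apply Lemma~\ref{lem_store} to the events $E$ of all inputs with that value.
The data structure for $x$ consists of $K$, the records padded to $\Lambda K$ bits, and a string whose seed vector lies in $E$.
Its length is $\Lambda K+S+O(\log M)=M+O(\log M)$.
\end{proof}

\subsection{Decomposing the conditional distributions}\label{sec_mix}

From here to the end of Section~\ref{sec_poly}, fix a coarse $v$ and write $A=|v|$, $\Pi=\Pi_v$ and $P=P_v$.
Recall that $L^{400}\leq A\leq M$.

For a power series $r=\sum_\alpha r_\alpha m^\alpha$ and $\rho>0$, let $\|r\|_\rho=\sum_\alpha|r_\alpha|\rho^{|\alpha|}$.
The series of finite norm form a Banach algebra $\cA_\rho$, and $|r(m)|\leq\|r\|_\rho$ whenever $\|m\|_\infty\leq\rho$.
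We derive Lemma~\ref{lem_mix} from an expansion of the ratio of neighboring probabilities, which is proved in the next subsection.

\begin{lemma}\label{lem_ratio}
Let $\beta$ be an integer array supported in an $A$-cube $Q$, with $\|\beta\|_1\leq2^d$.
There is a power series $r_\beta$ in $(m_c)_{c\in Q}$ such that
\begin{enumerate}[(a)]
\item $\|r_\beta\|_\rho=O(\rho^2)$ for all $\rho\in[L/\sqrt A,\,L^{-2}]$;
\item if $z$ is $(v,L^7)$-stable and $m=\Pi\bar z$, then $\|m\|_\infty\leq L^{-3}$ and
\[
\ln\frac{P(z+\beta)}{P(z)}=-4\ip{\beta}{m}+r_\beta(m)\pm M^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_mix}]
Let $z$ be $v$-stable.
Directly from the definition,
\begin{equation}\label{eqn_slack}
P(z+\delta)\geq2^{-\zeta}P(z)\quad\Longrightarrow\quad z+\delta\text{ is }(v,\zeta+\Lambda\cost(\delta))\text{-stable}.
\end{equation}

\paragraph{The projection is small.}
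Let $\mu=\|\Pi\bar z\|_\infty$, so $\mu\leq L^{-3}$.
We claim that $\mu\leq L^3/\sqrt A$.
Suppose not, and choose $\beta\in\{e_c,-e_c\}$, for some $c$, with $\ip{\beta}{\Pi\bar z}=-\mu$.
Let $i_0=\lceil L\sqrt A\rceil$.
For $0\leq i\leq i_0$ we have $\cost(i\beta)\leq1$ and $\|\Pi(i\beta)\|_\infty\leq i_0L/A\leq\mu/2$.

If $P(z+i\beta)\geq P(z)$, then by \eqref{eqn_slack} Lemma~\ref{lem_ratio} applies to $z+i\beta$.
With $\rho=2\mu$ it gives
\[
\ln\frac{P(z+(i+1)\beta)}{P(z+i\beta)}\geq2\mu-O(\mu^2)-M^{-3}\geq\mu.
\]
By induction $P(z+i_0\beta)\geq e^{L^4}P(z)>2^\Lambda P(z)$, which contradicts stability. This proves the claim.

Now let $y=y_v(z)$ and $m=\Pi_{v-1}\bar z=\Pi\bar z-y\hat h_v$.
Since $y=\ip{h_v}{\Pi\bar z}$, we get $|y|\leq A\mu\leq L^3\sqrt A$ and $\|m\|_\infty\leq2\mu\leq2L^3/\sqrt A$.
Accordingly we set
\[
Y=(\theta+\mathbb{Z})\cap[-L^3\sqrt A,\,L^3\sqrt A].
\]

\paragraph{Varying the last coefficient.}
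Fix a switch $\beta$ of $v$, and let $z_{y'}=z+(y'-y)\beta$ for $y'\in Y$.
By Fact~\ref{fact_haar}(b), $\Pi\bar z_{y'}=m+y'\hat h_v$ and $\ip{\beta}{m+y'\hat h_v}=y'\|\hat h_v\|_2^2$.
Also $\|\hat h_v\|_\infty\leq2^d/A$, so $\|\Pi\bar z_{y'}\|_\infty=O(L^3/\sqrt A)$.

Move away from $y$ in both directions, applying Lemma~\ref{lem_ratio} with $\beta$ and with $-\beta$.
Each step changes $\ln P$ by $O(L^3/\sqrt A)$, so the total change is $O(L^6)$.
As $\cost(z_{y'}-z)\leq2^d$, \eqref{eqn_slack} shows inductively that every $z_{y'}$ is $(v,L^7)$-stable, which justifies each step.
Summing the expansions for $\beta$, we find that $P(z_{y'})$ is proportional to $\gamma(y')\exp(H(y',m)\pm M^{-2})$, where
\[
\gamma(y')\propto\exp\Big(-4\|\hat h_v\|_2^2\sum_{y''\in Y,\,y''<y'}y''\Big),\qquad
H(y',m)=\sum_{y''\in Y,\,y''<y'}r_\beta(m+y''\hat h_v).
\]
The distribution $\gamma$ and the series $H$ do not depend on $z$.
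The exponent in $\gamma$ is $O(L^6)$ in absolute value and $|Y|\leq M$, so $\gamma\geq2^{-L^7}$.

\paragraph{Normalizing.}
Regard $H$ as a power series in $m$ whose coefficients are functions on $Y$, measured in the sup norm.
Such series again form a Banach algebra.
Take $\rho=A^{-0.4}$.
Since $\|y''\hat h_v\|_\infty\leq\rho$, we have
\[
\|H\|_\rho\leq|Y|\cdot\|r_\beta\|_{2\rho}=O(L^3A^{-0.3})\leq A^{-0.25}.
\]
Define the functions $R_\alpha$ by
\[
1+\sum_\alpha R_\alpha(y)m^\alpha=\frac{e^{H(y,m)}}{\sum_{y'}\gamma(y')e^{H(y',m)}}.
\]
The numerator and denominator are both within $O(A^{-0.25})$ of $1$ in norm, which gives (b).
The right side has mean $1$ under $\gamma$ identically in $m$, which gives (a).
Finally, the events $\Pi X=\Pi z_{y'}$ are disjoint and each implies $\Pi_{v-1}X=\Pi_{v-1}z$.
So $P_{v-1}(z)\geq\sum_{y'\in Y}P(z_{y'})$, which gives (c).
\end{proof}

\subsection{Expanding the ratios}\label{sec_ratio}

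For a $(v,L^7)$-stable array $z$ and an integer array $\delta$, define
\[
F(\delta)=\frac{P(z+\delta)}{P(z)},\qquad
F_c(\delta)=\frac{\Pr[\Pi X=\Pi(z+\delta),\ X_c=0]}{P(z)}.
\]
Let $\eta=L^{-30L}$.
The following lemma, proved in the next subsection, says that these functions are nearly polynomials.

\begin{lemma}\label{lem_poly}
For every position $c$ there is a polynomial $G_c$ of degree less than $L$ such that $|F_c(\delta)-G_c(\delta)|\leq\eta$ for all integer $\delta$ with $\|\delta\|_1\leq3L$.
Moreover, $|F_c(-e_c)-F_c(0)|\leq L^{-4}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_ratio}]
Flipping $X_c$ shows that $\Pr[\Pi X=\Pi(z+\delta),\ X_c=1]=P(z)F_c(\delta-e_c)$.
On the event $\Pi X=\Pi(z+\delta)$ we have $\Pi\bar X=m+\Pi\delta$.
We thus have three exact identities:
\begin{align}
F(\delta+\beta')&=F(\delta)\qquad\text{for every switch }\beta'\in\ker\Pi,\label{eqn_i1}\\
F(\delta)&=F_c(\delta)+F_c(\delta-e_c),\label{eqn_i2}\\
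(m+\Pi\delta)_c\,F(\delta)&=\frac12\sum_{c'}\Pi_{cc'}\big(F_{c'}(\delta-e_{c'})-F_{c'}(\delta)\big).\label{eqn_i3}
\end{align}
Setting $\delta=0$ in \eqref{eqn_i3} gives $\|m\|_\infty\leq L^{-3}$.
By \eqref{eqn_i2}, some polynomial $G$ of degree less than $L$ is within $2\eta$ of $F$ at all integer $\delta$ with $\|\delta\|_1\leq2L$.

\paragraph{From differences to derivatives.}
For polynomials of degree at most $L$, write $G'\approx G''$ if all partial derivatives of $G'-G''$ at $0$, including the value, are at most $2^{O(L)}\eta$ in absolute value.
For this it suffices that $|G'-G''|\leq2^{O(L)}\eta$ at all integer $\delta$ with $\|\delta\|_1\leq L$.
Indeed, on polynomials $\partial_c=\ln(1+\Delta_c)$, where $\Delta_c$ is the forward difference.
So a derivative at $0$ is a combination of at most $2^L$ differences of order at most $L$, with coefficients in $[-1,1]$.

The relation $\approx$ is preserved by linear combinations of total weight at most $L$.
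It is also preserved by operators $\sum_k\chi_k\partial_{\beta'}^k$ with $|\chi_k|\leq1$, where $\partial_{\beta'}$ is a directional derivative with $\|\beta'\|_1\leq2^d$.
We use these operations a bounded number of times.

Identities \eqref{eqn_i1}--\eqref{eqn_i3} hold for $G$ and $G_c$ with $\approx$ in place of equality.
The first reads $(e^{\partial_{\beta'}}-1)G\approx0$.
Applying $\partial_{\beta'}/(e^{\partial_{\beta'}}-1)$ gives $\partial_{\beta'}G\approx0$, and then Fact~\ref{fact_haar}(b) gives
\[
\partial_cG\approx\sum_{c'}\Pi_{cc'}\partial_{c'}G.
\]
The second reads $G\approx(1+e^{-\partial_c})G_c$.
Applying $\tanh(\partial_c/2)$ gives $\tanh(\partial_c/2)G\approx(1-e^{-\partial_c})G_c$.
Write $2\tanh(u/2)=u-\sum_{k\geq3}\chi_ku^k$, where $|\chi_k|\leq1$.
Substituting both relations into the third identity, we obtain
\begin{equation}\label{eqn_pde}
\partial_cG\approx-4(m+\Pi\delta)_c\,G+\sum_{c'}\Pi_{cc'}\sum_{k\geq3}\chi_k\,\partial_{c'}^kG.
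\end{equation}

\paragraph{A contraction.}
Consider vectors $f=(f_\alpha)$ indexed by the sequences $\alpha$ of positions in $Q$ with $1\leq|\alpha|<L$.
Use the conventions $f_\emptyset=1$ and $f_\alpha=0$ for $|\alpha|\geq L$.
Define an affine map $T$ by
\[
(Tf)_{c\alpha}=-4m_cf_\alpha-4\sum_{i=1}^{|\alpha|}\Pi_{c\,\alpha_i}f_{\alpha\setminus i}+\sum_{c'\in Q}\Pi_{cc'}\sum_{k\geq3}\chi_k\,f_{(c')^k\alpha}.
\]
Here $\alpha\setminus i$ omits the $i$-th element of $\alpha$, and $(c')^k\alpha$ prepends $k$ copies of $c'$.
Let $f^G_\alpha=\partial_\alpha G(0)$.
By Fact~\ref{fact_haar}(a), $\Pi_{cc'}=0$ for $c\in Q$ and $c'\notin Q$.
So differentiating \eqref{eqn_pde} at $0$, and using $G(0)=1\pm2\eta$, shows that every entry of $f^G-Tf^G$ is at most $2^{O(L)}\eta$ in absolute value.

The map $T$ makes sense over $\mathbb{R}$ when $\|m\|_\infty\leq\rho$.
It also makes sense over $\cA_\rho$, with the $m_c$ as indeterminates.
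Let $\rho\in[L/\sqrt A,L^{-2}]$ and $\lambda=20\rho$, and use the norm $\max_\alpha\lambda^{-|\alpha|}\|f_\alpha\|$.
In both settings, by Fact~\ref{fact_haar}(a), the Lipschitz constant of $T$ and the norm of $T(0)$ are at most
\[
\frac{4\rho}{\lambda}+\frac{4L^2}{A\lambda^2}+2L\lambda^2\leq\frac12.
\]
Hence $T$ has a unique fixed point $f^*$ over $\cA_\rho$, and $\|f^*_\alpha\|_\rho\leq\lambda^{|\alpha|}$.
It is the limit of the iterates $T^k(0)$, so the series $f^*_\alpha$ depend neither on $\rho$ nor on $z$.
The equation for $f^*_c$ gives $\|f_c^*+4m_c\|_\rho\leq2L\lambda^3=O(\rho^2)$.

Taking $\rho=L^{-2}$ and evaluating at the actual vector $m$ yields the fixed point over $\mathbb{R}$.
Since $f^G$ is an approximate fixed point,
\[
|f^G_\alpha-f^*_\alpha(m)|\leq L^{2L}\,2^{O(L)}\eta\leq M^{-5}.
\]

\paragraph{The series.}
Let
\[
\Psi=\sum_{1\leq k<L}\frac1{k!}\sum_{|\alpha|=k}\beta_{\alpha_1}\cdots\beta_{\alpha_k}f^*_\alpha .
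\]
By Taylor's formula for $G$, we have $F(\beta)=1+\Psi(m)\pm O(M^{-5})$.
The bounds on $f^*$ give $\|\Psi\|_\rho=O(\rho)$ and $\|\Psi+4\ip{\beta}{m}\|_\rho=O(\rho^2)$.
So $r_\beta=\ln(1+\Psi)+4\ip{\beta}{m}$ satisfies (a) and (b).
\end{proof}

\subsection{Approximating the probabilities by polynomials}\label{sec_poly}

To prove Lemma~\ref{lem_poly}, we find independent binomial variables inside $X$ that can shift $\Pi X$ in any direction.

\paragraph{Types.}
Identify each $b$-cube with $[b]^d$.
In one dimension let $a_0=e_0$, and $a_i=e_i-e_{\lfloor i/2\rfloor}$ for $1\leq i<b$.
For $\sigma\in[b]^d$ let $a_\sigma=\bigotimes_ia_{\sigma_i}$.
Each $e_c$ is a sum of at most $(1+\log b)^d\leq L$ of these vectors.

A coarse function has $|u|>b^d$, so it has a factor that is constant on aligned intervals of length $b$.
Therefore $\ker\Pi$ contains every tensor product of $d$ zero-sum vectors within a $b$-cube.
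In particular, $\Pi a_\sigma=0$ if no coordinate of $\sigma$ is zero.
Call the remaining $\sigma$, over all $b$-cubes, \emph{types}.
There are at most $M$ types.
We obtain a linear map $\delta\mapsto j(\delta)$ with integer coefficients such that
\begin{equation}\label{eqn_j}
\Pi\delta=\sum_\sigma j_\sigma(\delta)\,\Pi a_\sigma,\qquad\|j(\delta)\|_1\leq L\|\delta\|_1.
\end{equation}

\paragraph{Gadgets.}
For a type $\sigma$ and $1\leq k<b$, let $a'$ be obtained from $a_\sigma$ by replacing each factor $a_0$ with $e_0-e_k$, and let $a_{\sigma,k}=a_\sigma-a'$.
Then $\Pi a_{\sigma,k}=\Pi a_\sigma$.
The vector $a_{\sigma,k}$ is nonzero, has entries in $\{0,1,-1\}$, and is supported on at most $2^d$ positions, each having a coordinate equal to $k$.

A position $c$ lies in at most $d4^d$ of these supports, because $k$ is one of its coordinates and $\sigma_i\in\{0,c_i,2c_i,2c_i+1\}$.
So each support meets at most $D=d8^d$ others.
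Haxell's theorem~\cite{Hax01} states that if the vertices of a graph of maximum degree at most $D$ are partitioned into parts of size at least $2D$, then some independent set contains a vertex from every part.
For each type, form $q=\lfloor(b-1)/2D\rfloor$ disjoint parts of $2D$ vectors.
The theorem gives $q$ vectors $a_{\sigma,k}$ of each type, all with pairwise disjoint supports.
We call them \emph{gadgets}.
Note that $L^{150}\leq q\leq M$.

A gadget $a$ is \emph{free} in $X$ if, on its support, $X$ is the indicator of $\{a=1\}$ (\emph{heads}) or of $\{a=-1\}$ (\emph{tails}).
Turning tails into heads adds $a$ to $X$.
Let $n_\sigma$ be the number of free gadgets of type $\sigma$, and $g_\sigma$ the number of heads among them.
The \emph{skeleton} of $X$ specifies which gadgets are free and all bits outside the free gadgets.
Given the skeleton, the $g_\sigma$ are independent $\mathrm{Bin}(n_\sigma,\frac12)$ variables, and $\Pi X$ is a fixed vector plus $\sum_\sigma g_\sigma\Pi a_\sigma$.

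Let $p_0=2^{-2^d}$.
A type is \emph{poor} if $n_\sigma<p_0q$, and \emph{skewed} if $|g_\sigma-n_\sigma/2|>q^{0.6}$.
We say that $X$ is \emph{bad} if some type is poor or skewed.
The next lemma shows that bad arrays remain rare after conditioning on a stable projection.

\begin{lemma}\label{lem_bad}
Let $z$ be an integer array and $P^*>0$, and suppose that $P(z+\delta)\leq2^{\Lambda\cost(\delta)}P^*$ for all integer $\delta$.
Then $\Pr[X\text{ is bad},\ \Pi X=\Pi z]\leq2^{-q^{0.1}}P^*$.
\end{lemma}
\begin{proof}
Fix a type $\sigma$, and obtain $\tilde X$ from $X$ by tossing the free gadgets of type $\sigma$ again.
Then $\tilde X$ is uniform.
Given $\tilde X$, the type is skewed in $X$ with probability at most $2e^{-2q^{0.2}}$, by Hoeffding's inequality.
If $\Pi X=\Pi z$, then $\Pi\tilde X=\Pi(z+ia_\sigma)$ for some $|i|\leq q$.
Summing over $\sigma$,
\begin{equation}\label{eqn_skew}
\Pr[\text{some type is skewed},\ \Pi X=\Pi z]\leq M\cdot2e^{-2q^{0.2}}(2q+1)\,2^{2^d\Lambda}P^*.
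\end{equation}

Next fix a nonempty set $\cS$ of types.
Write $X=X'+X''$, where $X'$ is the part of $X$ on the gadgets with types in $\cS$.
For a value $x'$ of $X'$, let
\[
R(x')=\Pr_{X''}\big[\Pi(x'+X'')=\Pi z,\text{ and no type outside $\cS$ is poor or skewed}\big].
\]
Let $x^*$ be any value of $X'$, and $j=j(x'-x^*)$, so that $\|j\|_1\leq2^dLq|\cS|$.
Split $j=j'+j''$, where $j'$ keeps the coordinates $\sigma\notin\cS$ with $|j_\sigma|\leq q^{0.6}$.
Then $j''$ has at most $(1+2^dLq^{0.4})|\cS|$ nonzero coordinates.
Hence $\delta=-\sum_\sigma j''_\sigma a_\sigma$ satisfies
\[
\cost(\delta)\leq|\mathrm{supp}\,\delta|+\|\delta\|_1/M\leq\sqrt q\,|\cS|.
\]

For each skeleton of $X''$, add $j'$ to the vectors of head counts that contribute to $R(x')$.
This map is injective, and by \eqref{eqn_j} the new outcomes satisfy $\Pi(x^*+X'')=\Pi(z+\delta)$.
For $n_\sigma\geq p_0q$ and $|g-n_\sigma/2|\leq2q^{0.6}$, we have $\binom{n_\sigma}{g+1}/\binom{n_\sigma}{g}=1\pm O(q^{-0.4})$.
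So probabilities shrink by a factor of at most $\exp(O(q^{-0.4}\|j\|_1))\leq2^{q^{0.7}|\cS|}$. Therefore
\[
R(x')\leq2^{q^{0.7}|\cS|}\sum_{\delta:\ \cost(\delta)\leq\sqrt q|\cS|}\ \Pr_{X''}\big[\Pi(x^*+X'')=\Pi(z+\delta)\big].
\]
Averaging over a uniform $x^*$ turns the last probability into $P(z+\delta)$, and so
\[
R(x')\leq2^{q^{0.7}|\cS|}\,(M^32^\Lambda)^{\sqrt q|\cS|}P^*\leq2^{2q^{0.7}|\cS|}P^*.
\]

Gadgets are free independently, each with probability at least $2p_0$.
By the Chernoff bound, all types in $\cS$ are poor with probability at most $e^{-p_0q|\cS|/4}$, and this event depends only on $X'$.
Thus the probability that $\Pi X=\Pi z$, no type is skewed, and the set of poor types is exactly $\cS$, is at most $2^{-\sqrt q|\cS|}P^*$.
The sum over nonempty $\cS$ is at most $((1+2^{-\sqrt q})^M-1)P^*$.
Together with \eqref{eqn_skew} and $q\geq L^{150}$, this gives the lemma.
\end{proof}

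\begin{proof}[Proof of Lemma~\ref{lem_poly}]
If a gadget contains $c$, treat it as not free.
Then the skeleton $\omega$ determines $X_c$, and each $n_\sigma$ and $g_\sigma$ changes by at most one.
Call a pair $(\omega,g)$ \emph{central} if $n_\sigma\geq p_0q-1$ and $|g_\sigma-n_\sigma/2|\leq2q^{0.6}$ for all $\sigma$.
For a central pair let
\[
\Phi_{\omega,g}(\delta)=\prod_\sigma\binom{n_\sigma}{g_\sigma+j_\sigma(\delta)}\Big/\binom{n_\sigma}{g_\sigma},
\qquad\text{and put}\qquad
\Phi(\delta)=\sum_{(\omega,g)}\frac{\Pr[\omega,g]}{P(z)}\,\Phi_{\omega,g}(\delta).
\]
The sum is over the central pairs for which $\Pi X=\Pi z$ and $X_c=0$, so its weights add up to at most one.

Let $\delta$ be an integer array with $\|\delta\|_1\leq3L$.
By \eqref{eqn_j}, $\Phi(\delta)$ is the contribution to $F_c(\delta)$ of the outcomes $(\omega,g+j(\delta))$ with $(\omega,g)$ central.
Since $\|j(\delta)\|_1\leq3L^2$, every other outcome is bad.
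Lemma~\ref{lem_bad}, applied to $z+\delta$ with $P^*=2^{L^7+3L\Lambda}P(z)$, gives
\begin{equation}\label{eqn_rest}
0\leq F_c(\delta)-\Phi(\delta)\leq2^{-q^{0.1}+L^7+3L\Lambda}\leq\eta/2.
\end{equation}

Using the Gamma function, extend $\Phi_{\omega,g}$ analytically to complex $\delta$ with $\|\delta\|_1\leq q^{1/3}$.
In this range $|j_\sigma(\delta)|\leq q^{0.6}$.
The logarithmic derivative of the factor $\sigma$ with respect to $j_\sigma$ is $\psi(n_\sigma-g_\sigma-j_\sigma+1)-\psi(g_\sigma+j_\sigma+1)$, where $\psi$ is the digamma function.
The two arguments have real part $\Omega(q)$ and differ by $O(q^{0.6})$, and $|\psi'|=O(1/q)$ on the segment between them. Hence
\[
|\ln\Phi_{\omega,g}(\delta)|=O(q^{-0.4}L\|\delta\|_1).
\]
With $\delta=-e_c$, this and \eqref{eqn_rest} give $|F_c(-e_c)-F_c(0)|\leq L^{-4}$.

The same bound shows that $|\Phi|\leq2$ when $\|\delta\|_1\leq q^{1/3}$.
By Cauchy's estimate on the complex line through $\delta$, the homogeneous part of degree $k$ of $\Phi$ is at most $2(\|\delta\|_1q^{-1/3})^k$ in absolute value at $\delta$.
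Let $G_c$ be the sum of the parts of degree less than $L$.
For $\|\delta\|_1\leq3L$ we get $|\Phi(\delta)-G_c(\delta)|\leq4(3Lq^{-1/3})^L\leq\eta/2$.
Combining this with \eqref{eqn_rest} completes the proof.
\end{proof}

\subsection{Implementation in the word RAM}\label{sec_ram}

The algorithm of Lemma~\ref{lem_tile} performs computations that a RAM cannot do directly.
With a smaller word size, however, it reads so few bits that we can store its entire decision tree.

\begin{restate}[Theorem~\ref{thm_ram}]
For every $d\geq2$ there is $\epsilon>0$ such that, for all sufficiently large $n$, $N=n^d$ and $1\leq t\leq\log^\epsilon N$, every 0-1 array on $[n]^d$ can be stored in $N+N/\log^tN$ bits so that every rank query takes $O(t^d)$ time in a word RAM with word size $\Theta(\log N)$.
\end{restate}
\begin{proof}
Let $s$ be the least power of two that is at least $\log^{t+2}N$, so $s=N^{o(1)}$.
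Pad the array with zeros so that its side is a multiple of $s$, which adds $N^{1-1/d+o(1)}$ bits.
Use tiles and boundary values as in the proof of Theorem~\ref{thm_cell}, but apply Lemma~\ref{lem_tile} with word size $w'=\lfloor\sqrt{\log N}\rfloor$.

For small enough $\epsilon$, the hypothesis of the lemma holds, and a query reads $O(t^dw')=O(\log^{3/4}N)$ bits of a tile.
Each of the $M$ queries within a tile is therefore a decision tree of depth $O(t^d)$ with $N^{o(1)}$ nodes.
The trees are the same for all tiles, and we store them once.
Following one edge of a tree takes constant time.
The total redundancy is $O(N\log N/s)+N^{1-1/d+o(1)}\leq N/\log^tN$.
\end{proof}

\section{Discussion and Open Questions}\label{sec_open}

Our bounds determine the query time up to a polynomial.
We have not proved that the exponent $d$ is optimal.
We also obtain this exponent only for $t\leq w^\epsilon$, which covers the whole tradeoff when $w$ is a sufficiently large power of $\log N$.
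For $w=\Theta(\log N)$ and redundancy $O(\log N)$, our query time is a much larger power of $\log N$.
The loss arises because we make bad gadget types improbable in the entire tile at once.

We make no claim about preprocessing time, and the construction as described uses exhaustive search.
It would be interesting to build the data structure in polynomial time.
It would also be interesting to extend the result to arrays with $k\ll N$ ones, with $\log\binom Nk$ in place of $N$ as the space benchmark.

\appendix
\section{Proof of Lemma~\ref{lem_store}}\label{app_store}

Each seed will depend on two random segments of memory, as in the retrieval structure of Dietzfelbinger and Walzer~\cite{DW19}.
The analysis is a second moment argument of the kind used for sparse source codes~\cite{MW06}.
Recall that $\sqrt w$ exceeds any fixed multiple of $\log M$.

Cut $S$ bits into $k=\lceil S/w\rceil$ segments of nearly equal length.
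If $k\geq2$, each has length between $w/3$ and $w$.
For each seed $j$, pick two independent uniform bit positions.
Let the seed be a uniformly random function, with values in $[0,1]$, of the contents of the segments containing these positions.
All choices are independent.
This defines a random map $\Gamma$ from $\{0,1\}^S$ to seed vectors.

Fix an event $E$ in the family.
For a set $I$ of segments, let $\theta_IS$ be its total length, and let $\xi(I)$ be the sum of $\xi_j$ over the seeds whose two positions both lie in $I$.
We claim that with probability at least $1/2$ over the positions, every $I$ satisfies
\begin{equation}\label{eqn_expand}
\xi(I)\leq\theta_IS-\tfrac14\min\{\theta_I,1-\theta_I\}\,S.
\end{equation}
This is immediate for the empty set and the full set.
For the other sets, add dummy seeds of weight at most $\sqrt w$ until $\sum_j\xi_j=S$, which can only increase $\xi(I)$.
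If $\theta_I\leq\frac12$, then $\xi(I)$ has mean at most $\frac12\theta_IS$, and \eqref{eqn_expand} fails only if it exceeds $\frac34\theta_IS$.
If $\theta_I>\frac12$, then $S-\xi(I)$ has mean at least $\frac32(1-\theta_I)S$, and \eqref{eqn_expand} fails only if it is below $\frac54(1-\theta_I)S$.

Both quantities are sums of independent terms in $[0,\sqrt w]$.
Let $i=\min\{|I|,k-|I|\}$, so that $\min\{\theta_I,1-\theta_I\}S\geq iw/3$.
By the Chernoff bound, \eqref{eqn_expand} fails for $I$ with probability $e^{-\Omega(i\sqrt w)}$.
At most $2k^i$ sets have a given value of $i$, so the claim follows from a union bound.

Now fix positions satisfying \eqref{eqn_expand}.
Let $p=2^{-\sum_j\xi_j}$, without the dummy seeds, and let $Z$ be the number of strings that $\Gamma$ maps into $E$.
Then $\E Z\geq2^Sp/2$.
Suppose two strings agree exactly on the segments in $I$.
They share the seeds whose positions both lie in $I$, and their other seeds are independent.
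So both are mapped into $E$ with probability at most $p^22^{\xi(I)}$. Hence
\[
\E Z^2\leq2^{2S}p^2\sum_I2^{\xi(I)-\theta_IS}\leq2^{2S}p^2\Big(2+\sum_{i\geq1}2k^i2^{-iw/12}\Big)\leq3\cdot2^{2S}p^2,
\]
and $\Pr[Z>0]\geq(\E Z)^2/\E Z^2\geq1/12$.

Thus the image of $\Gamma$ meets $E$ with probability at least $1/24$.
Take $32M$ independent copies of $\Gamma$.
They all miss $E$ with probability at most $e^{-4M/3}<2^{-M}$, so some choice of the copies meets every event in the family.
We fix such a choice.
A string now consists of the index of a copy, which takes $\log M+5$ bits, followed by an $S$-bit argument.
A seed is computed by reading the index and two segments. \qed

\end{document}
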